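\documentclass[12pt,a4paper]{article}
\usepackage[margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[mathscr]{eucal}

\numberwithin{equation}{section}
\swapnumbers
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\hl}[1]{\textbf{\textit{#1}}}
\newcommand{\AB}[1]{\langle#1\rangle}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\sB}{\mathscr{B}}
\newcommand{\U}{\mathbf{1}}
\newcommand{\vt}{\vartheta}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\id}{\mathsf{id}}

\begin{document}

\title{Isometric Dilations of\\Representations of Product Systems\\
without Commutants}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We give a short direct proof of Skeide's theorem that every covariant
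representation of a one-parameter product system of $C^*$- or
$W^*$-correspondences has an isometric dilation. The dilation consists of the
creation operators on an algebraic Fock space, taken with an inner product whose
positivity follows from a single identity. The same identity yields Skeide's
weak dilation of a contractive CP-semigroup with prescribed product system.
\end{abstract}

\section{Introduction}\label{intro}

Throughout, $\bS$ is one of the semigroups $\R_+$ and $\N_0$. The purpose of
this note is to give an elementary proof of the following result, the main
theorem of Skeide \cite{Ske08}.

\begin{thm}\label{CRthm}
Suppose $F^\odot=(F_t)_{t\in\bS}$ is a product system of correspondences over a
$C^*$-algebra (a $W^*$-algebra) $M$. Then every (normal) covariant
representation $\sigma^\odot$ of $F^\odot$ on a Hilbert space $G$ has a (normal)
isometric dilation $\tau^\odot$.
\end{thm}

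The terminology is that of \cite{Ske08}. Inner products are linear in the second
argument, left actions on correspondences are nondegenerate, and $\odot$ is the
internal tensor product. In the $W^*$-case, correspondences are self-dual with
normal left action, and the tensor product of two of them is the self-dual
completion of their $C^*$-tensor product. A \hl{product system} consists of
correspondences $F_t$ over $M$, with $F_0=M$, and an associative product
$F_t\times F_s\ni(x,y)\mapsto xy\in F_{t+s}$ such that $x\odot y\mapsto xy$
extends to a unitary bimodule map $F_t\odot F_s\to F_{t+s}$. For $t=0$ or $s=0$
the product is the module action. A \hl{covariant representation} consists of
completely contractive linear maps $\sigma_t\colon F_t\to\sB(G)$ such that
$\sigma_0$ is a $*$-representation, possibly degenerate, and
$\sigma_{t+s}(xy)=\sigma_t(x)\sigma_s(y)$ for all $t,s\in\bS$. In particular,
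every $\sigma_t$ is a bimodule map. The matrix norms on $F_t$ are the usual ones,
\[
\bigl\|[x_{ij}]\bigr\|^2~=~\bigl\|\bigl[\textstyle\sum_k\AB{x_{ki},x_{kj}}\bigr]\bigr\|.
\]
The representation is \hl{normal} if all $\sigma_t$ are $\sigma$-weakly
continuous, and \hl{isometric} if
$\sigma_t(x)^*\sigma_t(y)=\sigma_0(\AB{x,y})$ for all $t$ and $x,y\in F_t$. An
\hl{isometric dilation} of $\sigma^\odot$ is an isometric covariant
representation $\tau^\odot$ on some $H\supset G$ such that $\sigma_t(x)$ is the
compression of $\tau_t(x)$ to $G$. We do not assume that $M$ is unital, and there
is no continuity or measurability condition in $t$.

Muhly and Solel obtained the theorem for $\bS=\N_0$ in \cite[Theorem 3.3]{MS98},
and for fully coisometric representations over $\R_+$ in
\cite[Theorem 3.7]{MS02}. Skeide's proof of the general case first dilates a
CP-semigroup, by unitalizing it and forming two inductive limits. It then
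transports this dilation through the commutant of von Neumann correspondences,
and reaches the $C^*$-case through the bidual. He also reports an unpublished
argument of Muhly and Solel that reduces the theorem to their fully coisometric
one. Another route without commutants is due to Shalit \cite{Sha10}. He encodes
$\sigma^\odot$ in a contraction semigroup on the Hilbert space sum of the
$F_t\odot G$, dilates that semigroup, and constructs $\tau^\odot$ on a subspace of
the dilation space. His result is stated for sums of commensurable semigroups.
Over $\R_+$ this route calls for a version of Sz.-Nagy's dilation theorem without
continuity, such as Mlak's \cite{Mla66}.

The work closest to ours is Solel's \cite[Theorem 3.5]{Sol08} on regular
dilations over $\N_0^k$. He lets creation operators act on the algebraic direct
sum of the $F_t\odot G$, equipped with a new inner product; see also \cite{Sha11}
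for positive definite functions over dyadic pairs. For $\bS=\N_0$, our inner
product and our operators are Solel's. His proof of positivity factors the form
through defect operators that compare each lattice point with its immediate
predecessors, and in $\R_+$ there are no immediate predecessors. Our point is that
none are needed. A vector in an algebraic direct sum involves only finitely many
times, and the largest of them can always be eliminated. This gives the following
lemma, on which everything else rests.

\begin{lem}\label{poslem}
Let $X_t$ $(t\in\bS)$ be Hilbert spaces or, more generally, Hilbert modules over
one $C^*$-algebra. Let $C_{s,t}\colon X_t\to X_s$ $(s\le t)$ be adjointable
contractions with $C_{t,t}=\id$ and $C_{r,s}C_{s,t}=C_{r,t}$. Then the
sesquilinear form on the algebraic direct sum of the $X_t$ determined by
\begin{equation}\label{form}
(a,b)~:=~\AB{C_{u,s}a,C_{u,t}b}
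\qquad\bigl(a\in X_s,~b\in X_t,~u=\min(s,t)\bigr)
\end{equation}
is positive semidefinite.
\end{lem}

\noindent
In words, two vectors are compared at the lower of their two levels. If all $X_t$
are the same Hilbert space and $C_{s,t}$ depends only on $t-s$, then the lemma is
the classical positive definiteness behind Sz.-Nagy's theorem
\cite{SNF70,Mla66}, and its proof is the familiar completion of a square. What we
add is that this argument, applied directly to the spaces $F_t\odot G$, proves
Theorem \ref{CRthm} in full. No commutant, bidual, inductive limit or auxiliary
semigroup occurs, and no earlier dilation theorem is used, not even Sz.-Nagy's.

The lemma also gives the dilation theorem for CP-semigroups
\cite[Theorem 1.2]{Ske08}, from which Skeide deduced Theorem \ref{CRthm}.

\begin{thm}\label{CPthm}
Suppose $\xi^\odot$ is a contractive unit for a product system $E^\odot$ over a
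unital $C^*$-algebra $\cB$. Up to unitary equivalence, the CP-semigroup
$T_t=\AB{\xi_t,\bullet\,\xi_t}$ has exactly one weak dilation $(E,\vt,\xi)$ such
that:
\begin{enumerate}
\item\label{C1}
Its product system and its unit are $E^\odot$ and $\xi^\odot$.
\item\label{C2}
The submodules $\vt_t(\xi\xi^*)E$ $(t\in\bS)$ span a dense subspace of $E$.
\end{enumerate}
\end{thm}

\noindent
Here a \hl{contractive unit} consists of elements $\xi_t\in E_t$ with
$\xi_0=\U$, $\xi_s\xi_t=\xi_{s+t}$ and $\|\xi_t\|\le1$. A \hl{weak dilation}
consists of a Hilbert $\cB$-module $E$, a semigroup $\vt$ of $*$-endomorphisms of
the algebra $\sB^a(E)$ of adjointable operators, each strictly continuous on
bounded sets, and a vector $\xi\in E$ with $\AB{\xi,\xi}=\U$ and
$T_t(b)=\AB{\xi,\vt_t(\xi b\xi^*)\xi}$. Put $p_t:=\vt_t(\xi\xi^*)$. Condition
\ref{C1} means that there are unitary right module maps $i_t\colon E_t\to p_tE$
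with
\begin{equation}\label{assoc}
i_t(\xi_t)=p_t\xi,
\qquad
i_{s+t}(xy)=\vt_t\bigl(i_s(x)\xi^*\bigr)i_t(y)
\qquad(x\in E_s,~y\in E_t).
\end{equation}
(The identification of the unit is implicit in the statement in \cite{Ske08} and
is used in the uniqueness proof there.)

Section \ref{lemSEC} proves the lemma and Section \ref{CRSEC} proves Theorem
\ref{CRthm}. Section \ref{CPSEC}, on Theorem \ref{CPthm}, is not needed for
Theorem \ref{CRthm}. We take for granted only the basic theory of Hilbert modules
\cite{Lan95} and the facts about self-dual modules stated in Section \ref{CRSEC}.

\section{Proof of Lemma \ref{poslem}}\label{lemSEC}

The form is hermitian, and on each $X_t$ it is the given inner product. We show by
induction on $n$ that $(a,a)\ge0$ for $a\in X_{t_1}\oplus\ldots\oplus X_{t_n}$,
where $t_1<\ldots<t_n$. For $n=1$ this is clear. For $n>1$ write $a=a'+b$ with
$a'\in X_{t_1}\oplus\ldots\oplus X_{t_{n-1}}$ and $b\in X_{t_n}$, and put
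$c:=C_{t_{n-1},t_n}b$. Since $C_{t_i,t_n}b=C_{t_i,t_{n-1}}c$ for all $i<n$, we have
$(a',b)=(a',c)$. Therefore
\[
(a,a)~=~(a'+c,\,a'+c)~+~\bigl(\AB{b,b}-\AB{c,c}\bigr).
\]
The first term is positive by the induction hypothesis, and the second is positive
because $C_{t_{n-1},t_n}$ is a contraction.\qed

\section{Proof of Theorem \ref{CRthm}}\label{CRSEC}

The construction is the same for $C^*$-algebras and for $W^*$-algebras. The two
points where the $W^*$-case needs an additional word are treated at the end.

Since $MF_tM$ is total in $F_t$, the representation $\sigma^\odot$ is the direct
sum of its restriction to the closed span of $\sigma_0(M)G$ and a zero
representation. A zero representation is isometric, so we may assume that
$\sigma_0$ is nondegenerate.

Let $M$ act on $G$ by $\sigma_0$, and form the Hilbert spaces $G_t:=F_t\odot G$.
Then $G_0=G$, and $F_r\odot G_t=G_{r+t}$ via $x\odot(y\odot g)=xy\odot g$. For
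$x\in F_r$ and $a\in G_t$ we abbreviate $x\odot a\in G_{r+t}$ to $xa$. This
product is associative, and
\begin{equation}\label{tp}
\AB{xa,yb}~=~\AB{a,\AB{x,y}b}\qquad(x,y\in F_r,~a,b\in G_t).
\end{equation}
For $r=0$ it is the natural representation of $M$ on $G_t$. We extend all actions
of $M$ unitally to the unitization $\wt M$.

\paragraph{The contractions.}
The formula $C_t(xg):=\sigma_t(x)g$ defines a contraction $C_t\colon G_t\to G$.
This is known from \cite[Lemmas 3.4--3.6]{MS98}; here is the argument. For
$x_1,\ldots,x_n\in F_t$ and $\varepsilon>0$ put $A:=[\AB{x_i,x_j}]$ and
$B:=(A+\varepsilon)^{-1/2}\in M_n(\wt M)$. The row $(x_1,\ldots,x_n)B$ has norm
$\|BAB\|^{1/2}\le1$. By complete contractivity, the row operator
$R:=(\sigma_t(x_1),\ldots,\sigma_t(x_n))$ satisfies $\|R\sigma_0(B)\|\le1$, that
is, $R^*R\le\sigma_0(A)+\varepsilon$. Letting $\varepsilon\to0$ gives
$\|\sum_i\sigma_t(x_i)g_i\|\le\|\sum_ix_ig_i\|$ for all $g_i\in G$, as claimed.

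The contraction $C_t$ intertwines the actions of $M$, so it amplifies to a
contraction\footnote{The operator $D:=(\id-C_t^*C_t)^{1/2}$ commutes with $M$, so
\eqref{tp} gives
$\|\sum_ix_ia_i\|^2=\|\sum_ix_iC_ta_i\|^2+\|\sum_ix_iDa_i\|^2$ for $x_i\in F_s$,
$a_i\in G_t$.}
\[
C_{s,s+t}:=\id_{F_s}\odot\,C_t\colon~G_{s+t}\longrightarrow G_s,
\qquad
xyg\longmapsto x\bigl(\sigma_t(y)g\bigr)\quad(x\in F_s,~y\in F_t).
\]
We have $C_{t,t}=\id$ and $C_{0,t}=C_t$. For $r\le s\le t$, both $C_{r,s}C_{s,t}$
and $C_{r,t}$ send $xyzg$ $(x\in F_r,\,y\in F_{s-r},\,z\in F_{t-s})$ to
$x(\sigma_{s-r}(y)\sigma_{t-s}(z)g)$, so they are equal. Moreover, for all $r$ and
all $s\le t$,
\begin{equation}\label{shift}
C_{r+s,r+t}(xa)~=~x\,C_{s,t}a\qquad(x\in F_r,~a\in G_t),
\end{equation}
because for $a=yzg$ $(y\in F_s,\,z\in F_{t-s})$ both sides are
$xy(\sigma_{t-s}(z)g)$.

\paragraph{The dilation.}
Let $\cG$ be the algebraic direct sum of the $G_t$, with the form \eqref{form}.
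By Lemma \ref{poslem} it has a Hausdorff completion $H$, a Hilbert space that
contains $G=G_0$. Each $x\in F_r$ acts on $\cG$ as the creation operator
$a\mapsto xa$. For $x,y\in F_r$, $a\in G_s$, $b\in G_t$ and $u=\min(s,t)$,
Equations \eqref{shift} and \eqref{tp} give
\begin{equation}\label{key}
(xa,yb)
~=~\AB{x\,C_{u,s}a,\,y\,C_{u,t}b}
~=~\AB{C_{u,s}a,\,\AB{x,y}C_{u,t}b}
~=~(a,\AB{x,y}b).
\end{equation}
By sesquilinearity, $(xa,yb)=(a,\AB{x,y}b)$ for all $a,b\in\cG$. The same
computation applies to $x,y\in\wt M$, with $\AB{x,y}=x^*y$. So, if $x\in F_r$ and
$m:=(\|x\|^2\U-\AB{x,x})^{1/2}\in\wt M$, then
\[
\|x\|^2(a,a)-(xa,xa)~=~(ma,ma)~\ge~0\qquad(a\in\cG).
\]
Hence $a\mapsto xa$ induces a bounded operator $\tau_r(x)$ on $H$.

The maps $\tau_r$ are linear, and $\tau_{r+s}(xy)=\tau_r(x)\tau_s(y)$ by
associativity. Equation \eqref{key} with $x\in M$ and $y=\U$ shows that $\tau_0$ is
a $*$-representation. For $x,y\in F_r$ it says that
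$\tau_r(x)^*\tau_r(y)=\tau_0(\AB{x,y})$. Consequently
$[\tau_r(x_{ij})]^*[\tau_r(x_{ij})]=[\tau_0(\sum_k\AB{x_{ki},x_{kj}})]$, so
$\tau_r$ is completely contractive. Finally, for $g,h\in G$ and $x\in F_t$,
\[
\AB{g,\tau_t(x)h}~=~(g,xh)~=~\AB{g,C_{0,t}(xh)}~=~\AB{g,\sigma_t(x)h}.
\]
Thus $\tau^\odot$ is an isometric dilation of $\sigma^\odot$. This proves the
$C^*$-case.

\paragraph{The $W^*$-case.}
We have to check that the isometry $F_r\odot G_t\to G_{r+t}$ is still onto, and
that $\tau^\odot$ is normal. Recall from \cite{Pas73,BDH88} that a self-dual
Hilbert $M$-module $F$ is a dual Banach space, whose predual is the closed span of
the functionals $\varphi(\AB{x,\bullet})$ $(\varphi\in M_*,\,x\in F)$. This defines
its $\sigma$-weak topology. Every Hilbert $M$-module is $\sigma$-weakly dense in
its self-dual completion. We use the following standard observation (compare the
remark after \cite[Lemma 2.16]{MS02}).
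\begin{quote}
\itshape
If $\pi$ is a normal representation of $M$ on $K$, and $\lambda\colon F\to\sB(K,L)$
is linear with $\lambda(x)^*\lambda(y)=\pi(\AB{x,y})$, then $\lambda$ is
$\sigma$-weakly continuous.
\end{quote}
Indeed, fix $k\in K$. The vectors $l\in L$ for which $\AB{l,\lambda(\bullet)k}$
lies in the predual of $F$ form a closed subspace. It contains all vectors
$\lambda(x)k'$ and all vectors orthogonal to these, so it is $L$. Every normal
functional on $\sB(K,L)$ is a norm convergent sum of functionals
$\AB{l,\bullet\,k}$, and the observation follows.

Apply it first to $F=F_{r+t}$ and $\lambda(z)g=z\odot g$. The products $xy$
$(x\in F_r,\,y\in F_t)$ span a $\sigma$-weakly dense subspace of $F_{r+t}$. So a
vector orthogonal to all $xy\odot g$ is orthogonal to all $z\odot g$ and vanishes.
This is the required surjectivity.

Next, a representation of $M$ is normal as soon as its matrix coefficients on a
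total set are normal. The action of $M$ on $G_u$ has the coefficients
$m\mapsto\AB{g,\sigma_0(\AB{x,my})h}$, so it is normal. Then $\tau_0$, which has
the coefficients $m\mapsto\AB{C_{u,s}a,mC_{u,t}b}$, is normal too. By the
observation with $\lambda=\tau_t$, every $\tau_t$ is $\sigma$-weakly
continuous.\qed

\begin{rem}
The dilation just constructed is \hl{minimal}: $G$ and the vectors $\tau_t(x)g$
together are total in $H$. In any (normal) isometric dilation we have
$\AB{g,\tau_t(z)h}=\AB{g,\sigma_t(z)h}$ and
\[
\AB{\tau_s(x)g,\tau_{s+t}(yz)h}~=~\AB{g,\sigma_t(\AB{x,y}z)h}
\qquad(x,y\in F_s,~z\in F_t),
\]
so all inner products among these vectors are determined by $\sigma^\odot$. Hence
the minimal dilation is unique up to unitary equivalence, and the form
\eqref{form} was the only possible choice.
\end{rem}

\begin{rem}
All we have used about $\bS$ is that it is the positive cone of a totally ordered
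abelian group. Theorem \ref{CRthm} therefore holds for every such semigroup, with
the same proof.
\end{rem}

\section{Proof of Theorem \ref{CPthm}}\label{CPSEC}

For $s\le t$, the map $E_s\to E_t$, $x\mapsto\xi_{t-s}x$, is a contraction with
adjoint
\[
C_{s,t}\colon~yz\longmapsto\AB{\xi_{t-s},y}z\qquad(y\in E_{t-s},~z\in E_s).
\]
Since $\xi^\odot$ is a unit, Lemma \ref{poslem} applies to $X_t=E_t$. Let the
Hilbert $\cB$-module $E$ be the Hausdorff completion of the algebraic direct sum,
let $i_t\colon E_t\to E$ be the canonical isometries, and put $\xi:=i_0(\U)$. By
construction,
\begin{equation}\label{Eform}
\AB{i_s(x),i_t(y)}~=~\AB{\xi_{t-s}x,y}\qquad(s\le t,~x\in E_s,~y\in E_t).
\end{equation}
In \cite{Ske08} this formula serves to prove uniqueness. The lemma allows us to
take it as the definition of $E$.

For $r\le s$, $x\in E_r$, $x'\in E_s$ and $y,y'\in E_t$ we find
\[
\AB{i_{r+t}(xy),i_{s+t}(x'y')}~=~\AB{\xi_{s-r}xy,x'y'}
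~=~\bigl\langle y,\AB{i_r(x),i_s(x')}y'\bigr\rangle.
\]
So $v_t\colon i_s(x)\odot y\mapsto i_{s+t}(xy)$ defines an isometry
$E\odot E_t\to E$. Its range is the closed span of the $i_u(E_u)$ with $u\ge t$.
For $s<t$ and $x\in E_s$, the vector $i_s(x)-i_t(\xi_{t-s}x)$ is orthogonal to this
range, by \eqref{Eform}. The sum of the range and its orthogonal complement is
therefore dense, and it is closed, so it is $E$. Hence $v_t$ is adjointable. The
map $v_0$ is the canonical identification, and
$v_t(v_s\odot\id_{E_t})=v_{s+t}$ on $E\odot E_s\odot E_t=E\odot E_{s+t}$. It
follows that
\[
\vt_t(a)~:=~v_t(a\odot\id_{E_t})v_t^*\qquad(a\in\sB^a(E))
\]
defines a semigroup of $*$-endomorphisms. Like every amplification
$a\mapsto a\odot\id$, they are strictly continuous on bounded sets.

The isometry $i_t=v_t(\xi\odot\bullet)$ is adjointable, and $i_t^*\xi=\xi_t$ by
\eqref{Eform}. For $z\in E$ we have $\vt_t(z\xi^*)=v_t(z\odot\bullet)i_t^*$. Taking
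$z=\xi b$ gives $\vt_t(\xi b\xi^*)=i_tb\,i_t^*$. Thus
$\AB{\xi,\vt_t(\xi b\xi^*)\xi}=T_t(b)$, and $p_t=i_ti_t^*$ satisfies
$p_tE=i_t(E_t)$ and $p_t\xi=i_t(\xi_t)$. Taking $z=i_s(x)$ gives the second
equation in \eqref{assoc}. So $(E,\vt,\xi)$ is a weak dilation that fulfills
Conditions \ref{C1} and \ref{C2}.

For uniqueness, let $(E,\vt,\xi)$ be any weak dilation with these properties. By
\eqref{assoc}, for $y\in E_t$,
\[
i_{s+t}(\xi_sy)~=~\vt_t(p_s\xi\xi^*)i_t(y)~=~p_{s+t}p_ti_t(y)~=~p_{s+t}i_t(y).
\]
As $i_{s+t}$ takes values in $p_{s+t}E$, this implies \eqref{Eform}. Together with
Condition \ref{C2}, it determines $E$, the $i_t$ and $\xi=i_0(\U)$ up to a
unitary. The operator $\vt_t(i_s(x)\xi^*)=\vt_t(i_s(x)\xi^*)p_t$ is then determined
by \eqref{assoc}. So $\vt_t$ is determined on all $z\xi^*$ $(z\in E)$, hence on all
rank-one operators $zz'^*=(z\xi^*)(z'\xi^*)^*$, and by strict continuity on
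$\sB^a(E)$.\qed

\end{document}
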